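# The exact Hölder regularity of the three-dimensional stochastic wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stochastic wave equation on $\mathbb R^3$ with Lipschitz coefficients. The Gaussian noise is white in time, and its spatial covariance $\Gamma$ is any nonnegative covariance measure satisfying Dalang's condition. For sufficiently regular data we determine the exact Hölder exponent of the solution, in space and in time. No smoothness of $\Gamma$ is needed. The endpoint moment bound of order $\gamma$ is equivalent to $\Gamma(B_r)=O(r^{1+2\gamma})$, and the exponent is almost surely optimal for the nonlinear equation itself. For fractional noise the exponent is $H_1+H_2+H_3-2$, which answers a question of Hu, Huang and Nualart.

## 1. Introduction

### 1.1 Setting

We study
$$(\partial_t^2-\Delta)u=\sigma(t,x,u)\dot W+b(t,x,u)\qquad\text{on }[0,T]\times\mathbb R^3 .$$
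The spatial covariance $\Gamma$ is a nonnegative, nonnegative definite tempered measure. Its spectral measure $\mu$ is defined by $\int\varphi\,d\Gamma=\int\hat\varphi\,d\mu$, where $\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)\,dx$. The noise $W$ is centered Gaussian with
$$E[W(\varphi)^2]=\int_0^T\!\!\int|\hat\varphi(s,\xi)|^2\mu(d\xi)\,ds.$$
Throughout we assume Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

For $r>0$, let $G_{r,x}$ be $(4\pi r)^{-1}$ times surface measure on the sphere $\{|y-x|=r\}$. Put $G_{r,x}=0$ for $r\le0$. The equation is understood in mild form:
$$u(t,x)=V(t,x)+\int_0^t\big\langle\sigma(s,\cdot,u(s,\cdot))G_{t-s,x},dW_s\big\rangle+\int_0^t\!\!\int b(s,y,u(s,y))\,G_{t-s,x}(dy)\,ds. \tag{1.1}$$
Here $V$ is the free wave determined by the initial data, and the stochastic integral is that of [D, DQ]. We fix $\beta\in(0,1]$ and make the following standing assumption.

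**(A)** $V$ is bounded and $\beta$-Hölder on $[0,T]\times\mathbb R^3$. Each $g\in\{\sigma,b\}$ is Borel, satisfies $|g(t,x,v)|\le C(1+|v|)$, and satisfies
$$|g(t,x,v)-g(t,y,v')|\le C(|x-y|^\beta+|v-v'|)\qquad(|x-y|\le1).$$

By Kirchhoff's formula, the condition on $V$ holds if $u(0)\in C_b^{1,\beta}$ and $\partial_tu(0)\in C_b^{0,\beta}$. The hypotheses of [HHN] on the data imply (A) with $\beta=\min(\gamma_1,\gamma_2)$, in the notation of that paper.

We write $z=(t,x)$, $|z|=|t|+|x|$ and $B_r=\{|x|\le r\}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

### 1.2 Previous results

Define
$$\gamma_*=\sup\Big\{\gamma\in[0,1]:\int(1+|\xi|^2)^{\gamma-1}\mu(d\xi)<\infty\Big\}.$$
Spectral conditions of this type govern the regularity of the nonlinear heat equation [SS] and of equations with additive noise [KS]. Conus and Dalang [CD] obtained optimal exponents for the wave equation with *affine* multiplicative noise. For general Lipschitz coefficients in dimension three, all results known to me require additional structure of the covariance.

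* Dalang and Sanz-Solé [DS] treat $\Gamma(dx)=\varphi(x)|x|^{-a}dx$ with $\varphi\in C_b^{1,\delta}$. For regular data they obtain all exponents below $\min(1-\frac a2,\frac{1+\delta}2)$.
* Hu, Huang and Nualart [HHN] treat $\Gamma(dx)=f(x)dx$. For spatial regularity they assume either power bounds on weighted $L^1$ norms of the first and second differences of $f$ (Theorem 3.1), or a spectral condition together with nonnegativity of the Fourier transform of $|\xi|^{2\gamma}\mu$ (Theorem 3.2). For time regularity they assume a small-ball bound and two further difference conditions on $f$ (Theorem 4.1).
* Millet and Sanz-Solé [MS] and, in 2026, Huang and Tao [HT] extend this method to superlinear coefficients. Assumption 1.1 of [HT] still contains the four difference conditions.

For fractional noise with Hurst indices $H_i$, put $\bar\kappa=H_1+H_2+H_3-2$. Theorem 6.1 of [HHN] gives exponents below $\min(\bar\kappa,H_i-\frac12,\beta)$ in the variable $x_i$, and the smallest of these in time. The authors ask whether the restrictions $H_i-\frac12$ are caused by the nonlinearity or by their method. In [DS] and [HHN], optimality is proved only for additive noise.

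### 1.3 New results

Let $A_z$ denote the event $\{\sigma(z,u(z))\ne0\}$.

**Theorem 1 (the exact exponent).**

(a) *If $0<\alpha<\gamma_*$ and $\alpha\le\beta$, then for every $p\in[2,\infty)$,*
$$\|u(z)-u(z')\|_p\le C|z-z'|^\alpha\qquad(z,z'\in[0,T]\times\mathbb R^3).$$
*Hence, if $\gamma_*>0$, then $u$ has a version that is locally Hölder continuous, jointly in $(t,x)$, of every order below $\min(\gamma_*,\beta)$.*

(b) *Suppose that $\gamma_*<\beta$ and that $\sigma$ is continuous. Fix $z\in(0,T)\times\mathbb R^3$. Almost surely on $A_z$, $u$ is not Hölder continuous at $z$ of any order greater than $\gamma_*$, either in $t$ alone or in $x$ alone.*

The second theorem treats the endpoint. A *gauge of index $\gamma$* is a continuous function $\psi:(0,1]\to(0,\infty)$ such that, for every $\varepsilon>0$,
$$C_\varepsilon^{-1}\lambda^{\gamma-\varepsilon}\le\psi(\lambda r)/\psi(r)\le C_\varepsilon\lambda^{\gamma+\varepsilon}\qquad(0<r\le\lambda r\le1). \tag{1.2}$$
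Examples are $r^\gamma$ and $r^\gamma\log^a(e/r)$.

**Theorem 2 (a necessary and sufficient condition).** *Let $\psi$ be a gauge of index $\gamma\in(0,\beta)$, and consider the condition*
$$\Gamma(B_r)\le Cr\,\psi(r)^2\qquad(0<r\le1). \tag{F}$$

(a) *If (F) holds, then for every $p\in[2,\infty)$,*
$$\|u(z)-u(z')\|_p\le C_p\,\psi(|z-z'|)\qquad(0<|z-z'|\le1).$$

(b) *Suppose that (F) fails and that $\sigma$ is continuous. There is a deterministic sequence $k_n\to0$ of pure time shifts, and another of pure space shifts, such that for every $z\in(0,T)\times\mathbb R^3$,*
$$\limsup_n\frac{|u(z+k_n)-u(z)|}{\psi(|k_n|)}=\infty\quad\text{a.s. on }A_z .$$
*If $P(A_z)>0$, the expectations of these ratios also tend to infinity.*

**Corollary 3.** *Consider one of the following noises.*

| Noise | Density of $\mu$, up to a constant | $\gamma$ |
|---|---|---|
| Fractional, $H_i\in[\frac12,1)$, $\sum H_i>2$ | $\prod_i\lvert\xi_i\rvert^{1-2H_i}$ | $H_1+H_2+H_3-2$ |
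| Riesz, $0<a<2$ | $\lvert\xi\rvert^{a-3}$ | $1-a/2$ |
| Bessel, $1<a<3$ | $(1+\lvert\xi\rvert^2)^{-a/2}$ | $(a-1)/2$ |

*If $\gamma<\beta$, then $\|u(z)-u(z')\|_p\le C_p|z-z'|^\gamma$ for all $p\in[2,\infty)$. Suppose also that $\sigma$ is continuous, $z\in(0,T)\times\mathbb R^3$ and $P(A_z)>0$. Then*
$$\|u(z+k)-u(z)\|_p\asymp|k|^\gamma\qquad(k\to0).$$
*Along each fixed space-time line through $z$, the pointwise Hölder exponent at $z$ equals $\gamma$ almost surely on $A_z$.*

**Comparison with earlier work.**

1. The restrictions $H_i-\frac12$ are unnecessary. For $H=(0.51,0.99,0.99)$ and regular data, [HHN] gives exponents below $0.01$ in $t$ and $x_1$. The true exponent is $0.49$. We also allow $H_i=\frac12$, where $\Gamma$ is singular.
2. The earlier criteria apply in particular to additive noise. By Theorem 1(b), none of them can give an exponent above $\gamma_*$. They can also give nothing at all. For $f(x)=2+\sum_{j\ge1}j^{-2}\cos(2^jx_1)$ we have $\gamma_*=1$. The Fourier coefficients of $f$ have no power decay, so $f$ is not locally $L^1$-Hölder. The transform of $|\xi|^{2\gamma}\mu$ is nonzero and periodic with mean zero, so it is not nonnegative.
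3. If $\gamma_*=\beta$, we obtain every smaller exponent, but we do not claim the endpoint moment bound. Under their extra hypotheses, Theorems 3.1 and 3.2 of [HHN] do give the spatial endpoint in that case.

**Method.** The earlier proofs transfer increments of $G$ to the covariance. We instead average over translations and transfer the increments to the smooth averaging weight (Proposition 5). For the endpoint and the lower bound we also use an approximate form of Dalang's stationarity property (S) from [D]. The lower bound uses the familiar device of freezing the coefficient, as in work on local linearization such as [HOO].

## 2. Preliminaries

Throughout, $2\le p<\infty$. Constants may depend on $T$, $\mu$, $p$, the exponents and the constants in (A).

### 2.1 The modulus of the noise

Put $\bar\mu=\mu+\delta_0$. The added atom lets us treat the drift together with the noise. Define
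$$\omega(r)^2=\int\frac{\bar\mu(d\xi)}{r^{-2}+|\xi|^2}\quad(0<r\le1),\qquad\omega(r)=\omega(1)\quad(r>1).$$
The function $\omega$ is continuous and nondecreasing, $\omega(0+)=0$, and $\omega(r)\ge r$ on $(0,1]$. For $0<\nu<1$ and $0<h\le1$, set
$$\omega_\nu(h)=\sup_{\lambda\ge1}\lambda^{-\nu}\omega(\lambda h)=\max_{1\le\lambda\le1/h}\lambda^{-\nu}\omega(\lambda h).$$
Then
$$\omega(\lambda h)\le\lambda^\nu\omega_\nu(h)\ \ (\lambda\ge1),\qquad\omega_\nu(h)\ge h^\nu,\qquad\omega_\nu(0+)=0. \tag{2.1}$$

Let $p_s$ be the heat kernel with $\hat p_s=e^{-s|\xi|^2}$, and let
$$Y_r(w)=\int_0^\infty e^{-s/r^2}p_s(w)\,ds=\frac{e^{-|w|/r}}{4\pi|w|}.$$
Then $\hat Y_r=(r^{-2}+|\xi|^2)^{-1}$, and Tonelli's theorem gives
$$\omega(r)^2=r^2+\int Y_r\,d\Gamma\qquad(r\le1). \tag{2.2}$$

**Lemma 4.** (a) $\gamma_*=\sup\{\gamma\ge0:\omega(r)=O(r^\gamma)\text{ as }r\to0\}$.

(b) *For a gauge $\psi$ of index in $(0,1)$, condition (F) is equivalent to $\omega\le C\psi$ on $(0,1]$.*

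*Proof.* (a) For $0<\gamma<1$ we have
$$\int_0^1\frac{r^{-2\gamma-1}\,dr}{r^{-2}+|\xi|^2}\asymp(1+|\xi|^2)^{\gamma-1}.$$
So the integral defining $\gamma_*$ is finite exactly when $\int_0^1\omega(r)^2r^{-2\gamma-1}dr<\infty$. By monotonicity, this implies $\omega=O(r^\gamma)$. Conversely, it follows from $\omega=O(r^{\gamma'})$ for any $\gamma'>\gamma$. Since $\omega(r)\ge r$, part (a) follows.

(b) By (2.2), $\Gamma(B_r)\le4\pi e\,r\,\omega(r)^2$. Conversely, assume (F). Then $\Gamma(\{0\})=0$, and a dyadic decomposition gives
$$\int Y_r\,d\Gamma\le C\sum_{j\in\mathbb Z:\ 2^jr\le1}e^{-2^{j-1}}\psi(2^jr)^2+\int_{|w|\ge1/2}Y_r\,d\Gamma .$$
The sum is $O(\psi(r)^2)$ by (1.2). The last integral is $O(r^2)$ because $\Gamma$ is tempered. Finally, $r\le C\psi(r)$ by (1.2). ∎

### 2.2 A norm on measures

For a finite signed measure $F$, put
$$\|F\|_*^2=\int|\hat F|^2d\bar\mu.$$
This seminorm is translation invariant and dominates $|F(\mathbb R^3)|$. For a random measure $F$, put $N_p(F)=\big\|\,\|F\|_*\big\|_p$.

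The function
$$f_\varepsilon(w)=\int e^{i\xi\cdot w-\varepsilon|\xi|^2}\bar\mu(d\xi)=1+(\Gamma*p_\varepsilon)(w)$$
is bounded, continuous, nonnegative and nonnegative definite. Moreover,
$$\iint f_\varepsilon(y-y')F(dy)F(dy')\uparrow\|F\|_*^2\qquad(\varepsilon\downarrow0). \tag{2.3}$$
Uniformly in $\varepsilon>0$, $x\in\mathbb R^3$ and $0<\ell\le2T$, we have
$$\int_{|w-x|\le\ell}\frac{f_\varepsilon(w)}{|w-x|}\,dw\le4\pi e\,(Y_\ell*f_\varepsilon)(x)\le4\pi e\int\frac{\bar\mu(d\xi)}{\ell^{-2}+|\xi|^2}\le C\omega(\ell)^2. \tag{2.4}$$

For a jointly measurable random field $Z$ on $\mathbb R^3$, put $|Z|_p=\sup_y\|Z(y)\|_p$. Since $f_\varepsilon\ge0$, formula (2.3) and Minkowski's inequality in $L^{p/2}$ give
$$N_p(ZG_{r,x})\le\|G_{r,x}\|_*\,|Z|_p\le C\omega(r)|Z|_p\qquad(0<r\le T). \tag{2.5}$$
The second inequality uses $|\hat G_{r,x}|^2=\sin^2(r|\xi|)/|\xi|^2\le2/(r^{-2}+|\xi|^2)$.

Let $F_s$ be $G_{t-s,x}$ or a difference of two such kernels. Let $Z_s(y)$ be predictable with $\sup_s|Z_s|_p<\infty$. By (2.5) and mollification, $Z_sF_s$ takes values in the Hilbert space of the noise, so its Itô integral is defined. The Burkholder and Minkowski inequalities give
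$$\Big\|\int_0^T\langle Z_sF_s,dW_s\rangle\Big\|_p^2\le C\int_0^TN_p(Z_sF_s)^2ds,\qquad\Big\|\int_0^T(Z_sF_s)(\mathbb R^3)\,ds\Big\|_p\le\int_0^TN_p(Z_sF_s)\,ds. \tag{2.6}$$

## 3. The averaging estimate

Fix a smooth probability density $\phi$ supported in $B_1$. Put $\phi_\rho=\rho^{-3}\phi(\cdot/\rho)$ and $\tau_aZ(y)=Z(y+a)$. In this section $0<\nu<1$, $0<h\le1$, $0<R\le T$, and
$$D=G_{r',x'}-G_{r,x},\qquad r,r'\le R,\qquad|r-r'|+|x-x'|\le h. \tag{3.1}$$
Constants do not depend on $h$, $R$ or $D$.

**Proposition 5.** *Let $\lambda\ge1$ and $\rho=R/\lambda$. For every jointly measurable field $Z$,*
$$\Big\|\Big(\int\phi_\rho(a)\,\|(\tau_aZ)D\|_*^2\,da\Big)^{1/2}\Big\|_p\le C\lambda^\nu\omega_\nu(h)\,|Z|_p. \tag{3.2}$$
*The supremum defining $|Z|_p$ may be restricted to points within distance $\rho$ of $\operatorname{supp}D$.*

*Proof.* The last assertion follows from (3.2) by multiplying $Z$ by an indicator function. To prove (3.2), assume $|Z|_p<\infty$ and put $\ell=100\lambda h$.

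If $r\le\ell$, then (2.5) bounds the left side by $C\omega(2\ell)|Z|_p$, and (2.1) finishes the proof. So assume $r>\ell$. By (2.3), it suffices to prove the estimate for the seminorm
$$\|F\|_f^2=\iint f(y-y')F(dy)F(dy'),\qquad f=f_\varepsilon,$$
uniformly in $\varepsilon$.

**Step 1: localization.** The measure $(\tau_aZ)D$ is a translate of $ZD_a$, where $D_a=G_{r',x'+a}-G_{r,x+a}$. Partition $\mathbb R^3$ into congruent cubes $Q$ of diameter $r/2$. Each $D_a$ is supported in a ball of radius $2r$, which meets a bounded number of these cubes. Hence
$$\|(\tau_aZ)D\|_f^2\le C\sum_Q\|1_QZD_a\|_f^2. \tag{3.3}$$

**Step 2: the averaged kernel.** For $\theta\in[0,1]$, put $(r_\theta,x_\theta)=(1-\theta)(r,x)+\theta(r',x')$. Consider the following measure on $\mathbb R^3\times\mathbb R^3$:
$$\int\phi_\rho(a)\,G_{r_\theta,x_\theta+a}(dy)\,G_{r_{\theta'},x_{\theta'}+a}(dy')\,da. \tag{3.4}$$
We compute its density in the coordinates $y$ and $w=y-y'$. Write $y=x_\theta+a+\eta$ and $y'=x_{\theta'}+a+\eta'$, and set
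$$v=\eta-\eta'=w-x_\theta+x_{\theta'}.$$

Under $G_{r_\theta,0}\otimes G_{r_{\theta'},0}$, the scalar product $\eta\cdot\eta'$ is uniformly distributed. Therefore $v$ has density $(8\pi|v|)^{-1}$ on the shell
$$|r_\theta-r_{\theta'}|<|v|<r_\theta+r_{\theta'}.$$
This is [HHN, Lemma 7.1].

By rotation invariance, given $v$, the point $\eta$ is uniform on the circle $\{|\eta|=r_\theta,\ |\eta-v|=r_{\theta'}\}$. This circle is parametrized by
$$\eta(\vartheta)=c\frac v{|v|}+\sqrt{r_\theta^2-c^2}\,(e_1\cos\vartheta+e_2\sin\vartheta),\qquad c=\frac{|v|^2+r_\theta^2-r_{\theta'}^2}{2|v|},$$
where $e_1,e_2$ is any orthonormal basis of $v^\perp$. Thus (3.4) has density
$$K_{\theta\theta'}(y,w)=\frac1{8\pi|v|}\int_0^{2\pi}\phi_\rho\big(y-x_\theta-\eta(\vartheta)\big)\frac{d\vartheta}{2\pi} \tag{3.5}$$
when $v$ is in the shell, and density $0$ otherwise.

Put $\Lambda=K_{11}-K_{10}-K_{01}+K_{00}$. By Fubini's theorem, almost surely,
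$$\int\phi_\rho(a)\|1_QZD_a\|_f^2\,da=\iint(1_QZ)(y)\,(1_QZ)(y-w)\,\Lambda(y,w)f(w)\,dy\,dw .$$
We have $\sum_Q1_Q(y)1_Q(y-w)\le1_{\{|w|\le r/2\}}$. So (3.3) and Minkowski's inequality bound the square of the left side of (3.2) by
$$C|Z|_p^2\int_{|w|\le r/2}f(w)\int|\Lambda(y,w)|\,dy\,dw. \tag{3.6}$$

**Step 3: the region $|w|\le\ell$.** By (3.5), $\int K_{\theta\theta'}\,dy\le(8\pi|v|)^{-1}$. Also $v$ is a translate of $w$ by a vector of length at most $h$. By (2.4), this region contributes at most $C\omega(2\ell)^2$ to the integral in (3.6).

**Step 4: the region $\ell<|w|\le r/2$.** Fix such a $w$, and put $\delta=h/|w|\le1/100$. The four quantities
$$\frac v{|w|},\qquad\frac{r_\theta-r_{\theta'}}{|w|},\qquad\frac{r_\theta}r,\qquad\frac{r_{\theta'}}r \tag{3.7}$$
are affine in $(\theta,\theta')$, with partial derivatives of size at most $\delta$. They stay within $1/100$ of $w/|w|$, $0$, $1$ and $1$, respectively. In particular, $v$ is in the shell for all $\theta,\theta'$. Furthermore,
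$$\frac cr=\frac{|w|}{2r}\cdot\frac{|v|}{|w|}+\frac{r_\theta-r_{\theta'}}{|w|}\cdot\frac{r_\theta+r_{\theta'}}{2r}\cdot\frac{|w|}{|v|}.$$
Hence $|c|\le r/3$ and $r_\theta^2-c^2\ge r^2/2$.

Choose $e_1,e_2$ by applying Gram–Schmidt to $v$ and a fixed orthonormal basis of $w^\perp$. Then $|w|/|v|$ and $\eta(\vartheta)/r$ are smooth functions of the quantities (3.7), with first and second derivatives bounded by absolute constants. So every derivative $\partial^m$ of order $m\in\{1,2\}$ in $(\theta,\theta')$ satisfies
$$\big|\partial^m|v|^{-1}\big|\le C\delta^m|w|^{-1},\qquad\big|\partial^m(x_\theta+\eta(\vartheta))\big|\le Cr\delta^m .$$

Now $\|\nabla^m\phi_\rho\|_{L^1}\le C\rho^{-m}$ and $r/\rho\le\lambda$. Since $\Lambda=\int_0^1\!\int_0^1\partial_\theta\partial_{\theta'}K_{\theta\theta'}\,d\theta\,d\theta'$, differentiating (3.5) gives
$$\int|\Lambda(y,w)|\,dy\le C|w|^{-1}\delta^2(1+\lambda+\lambda^2)\le C\ell^2|w|^{-3}.$$
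Apply (2.4) on each annulus $2^{j-1}\ell<|w|\le2^j\ell$ that meets the region. The region contributes at most $C\sum_{j\ge1}4^{-j}\omega(2^j\ell)^2$.

Combining Steps 3 and 4 with (2.1), the integral in (3.6) is at most
$$C\lambda^{2\nu}\omega_\nu(h)^2\sum_{j\ge1}4^{-j(1-\nu)}.$$
The series converges because $\nu<1$. ∎

### Two groups of translations

Let $X_p$ be the Banach space of bounded, uniformly continuous maps $Z:\mathbb R^3\to L^p(\Omega)$, with norm $|Z|_p$. We use jointly measurable versions. By Fubini's theorem, the random measure $ZD$ does not depend on the version.

We take the $\sigma$-field on $\Omega$ to be generated by $W$. The noise $W^a(\varphi)=W(\varphi(\cdot,\cdot+a))$ has the same law as $W$. Therefore $U_a[\Phi(W)]=\Phi(W^a)$ defines a group of linear isometries of $L^2(\Omega)$. Set
$$S_aZ(y)=U_a[Z(y+a)].$$
The $S_a$ form a group of isometries of $X_2$ commuting with all the translations $\tau_{a'}$. They shift the field and the noise together, so they fix every translation-equivariant functional of the noise.

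The quantity $N_2(ZD)$ depends on $Z$ only through $E[Z(y)Z(y')]$. Hence
$$N_2((S_aZ)D)=N_2((\tau_aZ)D). \tag{3.8}$$

**Lemma 6.** *Either let $\mathsf T_a=\tau_a$ and $p\ge2$, or let $\mathsf T_a=S_a$ and $p=2$. Let $Z\in X_p$ satisfy*
$$m_n:=\sup_{|a|\le R2^{-n}}|\mathsf T_aZ-Z|_p\longrightarrow0,$$
*and put $P_nZ=\int\phi_{R2^{-n}}(a)\,\mathsf T_aZ\,da$. Then, for integers $n,J\ge0$,*
$$N_p((P_nZ)D)\le C2^{n\nu}\omega_\nu(h)|Z|_p, \tag{3.9}$$
$$N_p((P_{n+1}Z-P_nZ)D)\le C2^{n\nu}\omega_\nu(h)\,m_n, \tag{3.10}$$
$$N_p((Z-P_0Z)D)\le C\omega_\nu(h)\sum_{n<J}2^{n\nu}m_n+Cm_J. \tag{3.11}$$
*In (3.9), the supremum defining $|Z|_p$ may be restricted to points within distance $R$ of $\operatorname{supp}D$.*

*Proof.* The map $a\mapsto\mathsf T_aZ$ is continuous, so $P_nZ$ is a Bochner integral in $X_p$.

For $\mathsf T=\tau$, Jensen's inequality gives
$$\|(P_nZ)D\|_*^2\le\int\phi_{R2^{-n}}(a)\|(\tau_aZ)D\|_*^2\,da\quad\text{a.s.}$$
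For $\mathsf T=S$, the same inequality holds after taking expectations, by (3.8). In both cases, Proposition 5 gives (3.9) and its localized form.

The $P_n$ commute, so
$$P_{n+1}-P_n=P_{n+1}(I-P_n)-P_n(I-P_{n+1}).$$
Both $|Z-P_nZ|_p$ and $|Z-P_{n+1}Z|_p$ are at most $m_n$. Thus (3.9) implies (3.10). To obtain (3.11), sum (3.10) over $n<J$ and apply (2.5) to $Z-P_JZ$. ∎

## 4. Upper bounds

In this section $R=T$. For $z=(t,x)$ and $z'=(t',x')$ with $|z-z'|\le h\le1$, the measures
$$D_s=G_{t'-s,x'}-G_{t-s,x}\qquad(0\le s\le T)$$
have the form (3.1). This includes the times $s$ between $t$ and $t'$.

**The solution.** Define Picard iterates $u_m$ from (1.1), starting with $u_0=V$. By (3.9) and (2.5), every $Z\in X_p$ satisfies
$$N_p(ZD_s)\le C2^{n\nu}\omega_\nu(h)|Z|_p+C\sup_{|a|\le T2^{-n}}|\tau_aZ-Z|_p .$$
Let $h\to0$ and then $n\to\infty$. By (2.6) and induction, each $u_m$ is bounded and uniformly continuous from $[0,T]\times\mathbb R^3$ to $L^p$. Being adapted, it has a predictable version.

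Inequalities (2.5) and (2.6) also give
$$|u_{m+1}(t)-u_m(t)|_p^2\le C\int_0^t|u_m(s)-u_{m-1}(s)|_p^2\,ds .$$
So $u_m$ converges uniformly, in every $L^p$, to a bounded and uniformly $L^p$-continuous solution $u$. The same inequality gives uniqueness among predictable fields bounded in $L^2$. This is the usual solution of [D, DQ, HHN].

Write
$$Z^\sigma_s(y)=\sigma(s,y,u(s,y)),\qquad Z^b_s(y)=b(s,y,u(s,y)).$$
These fields belong to every $X_p$, with norms bounded uniformly in $s$. By (2.6),
$$\|u(z)-u(z')\|_p\le Ch^\beta+C\sup_s\big(N_p(Z_s^\sigma D_s)+N_p(Z_s^bD_s)\big). \tag{4.1}$$

**Approximate stationarity.** The field $u^a(t,x)=U_a[u(t,x+a)]$ solves (1.1) with the original noise $W$ and the shifted data $V(t,x+a)$, $\sigma(t,x+a,v)$ and $b(t,x+a,v)$. Indeed, $U_a$ preserves the filtration and commutes with composition by Borel functions. It turns integrals against $W$ into integrals against $W^a$, as one checks on elementary integrands.

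For $|a|\le1$, assumption (A), (2.5) and (2.6) therefore give
$$|u^a(t)-u(t)|_2^2\le C|a|^{2\beta}+C\int_0^t|u^a(s)-u(s)|_2^2\,ds.$$
Also $S_aZ^g_s(y)=g(s,y+a,u^a(s,y))$ for $g\in\{\sigma,b\}$. By Gronwall's lemma,
$$|S_aZ^g_s-Z^g_s|_2\le C|a|^\beta\qquad(g\in\{\sigma,b\}). \tag{4.2}$$
For $|a|>1$ this holds by boundedness.

**Proposition 7.** *Let $|z-z'|\le h\le1$.*

(a) *If $0<\nu<\beta$, then $N_2(Z^g_sD_s)\le C\omega_\nu(h)$ for $g\in\{\sigma,b\}$, and $\|u(z)-u(z')\|_2\le C\omega_\nu(h)$.*

(b) *If $0<\alpha<\gamma_*$ and $\alpha\le\beta$, then $\|u(z)-u(z')\|_p\le Ch^\alpha$.*

(c) *If $0<\gamma_*<\beta$, then for every $p$ there is $\nu\in(\gamma_*,\beta)$ such that $\|u(z)-u(z')\|_p\le C\omega_\nu(h)$.*

*Proof.* (a) Apply (3.9) with $n=0$ and (3.11), both with $\mathsf T=S$. By (4.2), $m_n\le C2^{-n\beta}$, so we may let $J\to\infty$. This proves the first bound. The second follows from (4.1), since $h^\beta\le\omega_\nu(h)$.

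(b) Choose $\nu\in(\alpha,\gamma_*)$. By Lemma 4(a), $\omega_\nu(h)\le Ch^\nu$. Put
$$|Z|_{p,\alpha}=|Z|_p+\sup_{a\ne0}|a|^{-\alpha}|\tau_aZ-Z|_p .$$
Apply (3.9) and (3.11) with $\mathsf T=\tau$ and $2^{J-1}<1/h\le2^J$. This gives
$$N_p(ZD_s)\le C\Big(h^\nu\sum_{n\le J}2^{n(\nu-\alpha)}+2^{-J\alpha}\Big)|Z|_{p,\alpha}\le Ch^\alpha|Z|_{p,\alpha}. \tag{4.3}$$

Since $\alpha\le\beta$, assumption (A) gives $|g(s,\cdot,Z(\cdot))|_{p,\alpha}\le C(1+|Z|_{p,\alpha})$. Using (4.3) with $t=t'$, together with (2.5) and (2.6), we obtain
$$|u_{m+1}(t)|_{p,\alpha}^2\le C+C\int_0^t|u_m(s)|_{p,\alpha}^2\,ds.$$
By induction, $|u_m(t)|_{p,\alpha}^2\le Ce^{Ct}$, and the same bound holds for $u$. Now (4.1) and (4.3) prove (b).

(c) By (a), we may assume $p>2$. Take $0<\alpha<\gamma_*<\nu<\beta$, to be specified below. Let $Z=Z_s^g$. Using the averages $P_j$ for $\mathsf T=\tau$, write $Z=\sum_{j\ge0}Z^{(j)}$, where
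$$Z^{(0)}=P_0Z,\qquad Z^{(j)}=P_jZ-P_{j-1}Z\quad(j\ge1).$$
The series converges in $X_p$. We estimate each term in two ways.

First, (b) gives $|Z|_{2p,\alpha}\le C$. So (3.9) and (3.10) yield
$$N_{2p}(Z^{(j)}D_s)\le C\omega_\nu(h)\,2^{j(\nu-\alpha)}. \tag{4.4}$$

Second, $|Z^{(j)}|_2\le C2^{-j\alpha}$, and $S_a$ commutes with the averages $P_j$. By (4.2),
$$|S_aZ^{(j)}-Z^{(j)}|_2\le C\min(|a|^\beta,2^{-j\alpha}).$$
Apply Lemma 6 with $\mathsf T=S$ to the field $Z^{(j)}$:
$$N_2(Z^{(j)}D_s)\le C\omega_\nu(h)\sum_{n\ge0}2^{n\nu}\min(2^{-n\beta},2^{-j\alpha})\le C\omega_\nu(h)\,2^{-j\alpha(1-\nu/\beta)}. \tag{4.5}$$

Let $\theta=1/(p-1)$, so that $\frac1p=\frac\theta2+\frac{1-\theta}{2p}$. Hölder's inequality, (4.4) and (4.5) give
$$N_p(Z^{(j)}D_s)\le C\omega_\nu(h)\,2^{-j\chi},\qquad\chi=\theta\alpha(1-\nu/\beta)-(1-\theta)(\nu-\alpha).$$
As $\alpha$ and $\nu$ tend to $\gamma_*$, the number $\chi$ tends to $\theta\gamma_*(1-\gamma_*/\beta)>0$. Choose $\alpha,\nu$ with $\chi>0$, sum over $j$, and apply (4.1). ∎

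## 5. Lower bounds

For $k=(k_0,k')\in\mathbb R\times\mathbb R^3$, define
$$d(k)^2=\int_{\xi\ne0}\frac{1-\cos(k_0|\xi|)\cos(k'\cdot\xi)}{|\xi|^2}\,\mu(d\xi).$$
The integrand lies between $0$ and $|k|^2/2$.

**Proposition 8.** *Let $\sigma$ be continuous and let $0<\nu<\beta$. Suppose that $|k_n|\le h_n\to0$, and put $q_n=\omega_\nu(h_n)$. Assume that $d(k_n)\ge c_0q_n$ for some $c_0>0$ and all large $n$. Fix $z\in(0,T)\times\mathbb R^3$ and put $\Delta_n=u(z+k_n)-u(z)$. Then*
$$\lim_{\delta\downarrow0}\limsup_nP\big(A_z\cap\{|\Delta_n|\le\delta q_n\}\big)=0. \tag{5.1}$$
*Consequently, $\limsup_n|\Delta_n|/q_n>0$ almost surely on $A_z$. If $P(A_z)>0$, then $\liminf_nE|\Delta_n|/q_n>0$.*

*Proof.* Write $z=(t,x)$ and $Z=Z^\sigma$. Fix $0<\varepsilon<\min(t,T-t)$, and take $n$ so large that $h_n<\varepsilon/2$. The constants below do not depend on $\varepsilon$ or $n$. Since $\sigma$ is continuous, $Z$ is $L^2$-continuous at $z$. Therefore
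$$\kappa(\varepsilon):=\sup\{\|Z_s(y)-Z_t(x)\|_2:\ |s-t|\le\varepsilon,\ |y-x|\le4\varepsilon\}\longrightarrow0\qquad(\varepsilon\to0).$$

Let $D_s$ be as in Section 4, with $z'=z+k_n$. Put $t_0=t-\varepsilon$ and $\zeta=Z_{t_0}(x)$. Then
$$\Delta_n=M_n+\zeta g_n+\mathcal E_n,$$
where $M_n$ is measurable with respect to the $\sigma$-field $\mathcal F_{t_0}$ of the noise up to time $t_0$, and
$$g_n=\int_{t_0}^{t+\varepsilon}\langle D_s,dW_s\rangle,\qquad\mathcal E_n=\int_{t_0}^{t+\varepsilon}\langle(Z_s-\zeta)D_s,dW_s\rangle+\int_{t_0}^{t+\varepsilon}(Z^b_sD_s)(\mathbb R^3)\,ds.$$

**Step 1: the Gaussian term.** The variable $g_n$ is centered Gaussian and independent of $\mathcal F_{t_0}$. Write $k_n=(k_0,k')$. For $r=t-s\in[\varepsilon/2,\varepsilon]$,
$$|\hat D_s(\xi)|=\frac{|a_+e^{ir|\xi|}-a_-e^{-ir|\xi|}|}{2|\xi|},\qquad a_\pm=e^{i(\pm k_0|\xi|-k'\cdot\xi)}-1 .$$
We have $|a_+|^2+|a_-|^2=4-4\cos(k_0|\xi|)\cos(k'\cdot\xi)$. The integral of $e^{2ir|\xi|}$ over any interval has modulus at most $1/|\xi|$. Hence
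$$\int_{t-\varepsilon}^{t-\varepsilon/2}|\hat D_s(\xi)|^2ds\ge\Big(\frac\varepsilon2-\frac1{|\xi|}\Big)\frac{1-\cos(k_0|\xi|)\cos(k'\cdot\xi)}{|\xi|^2}.$$
Integrate over $|\xi|>4/\varepsilon$. By (2.1), $h_n=o(q_n)$. So for all large $n$,
$$Eg_n^2\ge\frac\varepsilon4\big(d(k_n)^2-h_n^2\,\mu(B_{4/\varepsilon})\big)\ge\frac{c_0^2}8\,\varepsilon q_n^2. \tag{5.2}$$

**Step 2: the error term.** For $s\in[t_0,t+\varepsilon]$, the measure $D_s$ satisfies (3.1) with $R=2\varepsilon$, and it is supported within distance $2\varepsilon$ of $x$. We use Lemma 6 with this $R$ and with $\mathsf T=S$.

Regard $\zeta$ as a field that is constant in $y$. Since $U_a\zeta=(S_aZ_{t_0})(x-a)$, estimate (4.2) gives
$$\|U_a\zeta-\zeta\|_2\le C|a|^\beta+\|Z_{t_0}(x-a)-Z_{t_0}(x)\|_2. \tag{5.3}$$
In particular, Lemma 6 applies to $\zeta$. Decompose
$$Z_s-\zeta=(Z_s-P_0Z_s)+P_0(Z_s-\zeta)+(P_0\zeta-\zeta).$$
We bound $N_2$ of each term multiplied by $D_s$.

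* The first term contributes at most $C\varepsilon^\beta q_n$, by (3.11) and (4.2).
* The second contributes at most $C\kappa(\varepsilon)q_n$, by the localized form of (3.9).
* The third is constant in $y$. Proposition 5 with $Z=1$ gives $\|D_s\|_*\le Cq_n$. By (5.3), this term contributes at most $C(\varepsilon^\beta+\kappa(\varepsilon))q_n$.

By Proposition 7(a), the drift part of $\mathcal E_n$ has $L^2$ norm at most $C\varepsilon q_n$. Thus (2.6) gives
$$\|\mathcal E_n\|_2\le e(\varepsilon)\sqrt\varepsilon\,q_n,\qquad e(\varepsilon):=C\big(\varepsilon^\beta+\kappa(\varepsilon)+\sqrt\varepsilon\big)\longrightarrow0. \tag{5.4}$$

**Step 3: conclusion.** Let $\eta>0$ and $\delta\le\eta^2\sqrt\varepsilon$. If $|\Delta_n|\le\delta q_n$, then either
$$|\mathcal E_n|>\eta^2\sqrt\varepsilon\,q_n\qquad\text{or}\qquad|M_n+\zeta g_n|\le2\eta^2\sqrt\varepsilon\,q_n.$$
By (5.4), the first event has probability at most $e(\varepsilon)^2\eta^{-4}$. On $\{|\zeta|>\eta\}$, the conditional probability of the second event given $\mathcal F_{t_0}$ is at most $C\eta$, by (5.2) and the bound on the Gaussian density. So the left side of (5.1) is at most
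$$P(A_z\cap\{|\zeta|\le\eta\})+e(\varepsilon)^2\eta^{-4}+C\eta .$$
As $\varepsilon\to0$, we have $\zeta\to Z_t(x)$ in $L^2$. The upper limit of this expression is therefore at most $P(0<|Z_t(x)|\le2\eta)+C\eta$. Letting $\eta\to0$ proves (5.1).

By Fatou's lemma, (5.1) implies $P(A_z\cap\{\Delta_n/q_n\to0\})=0$. If $P(A_z)>0$, it also gives $\delta>0$ such that $P(|\Delta_n|>\delta q_n)\ge P(A_z)/2$ for all large $n$. These are the two stated consequences. ∎

## 6. Proofs of the main results

**Proof of Theorem 2(a).** By Lemma 4 and (1.2), $\omega\le C\psi$ and $\gamma_*\ge\gamma$.

If $\gamma_*>\gamma$, choose $\alpha\in(\gamma,\min(\gamma_*,\beta))$. Then $h^\alpha\le C\psi(h)$, and Proposition 7(b) applies.

If $\gamma_*=\gamma$, take $\nu>\gamma$ from Proposition 7(c). By (1.2),
$$\omega_\nu(h)\le C\max_{1\le\lambda\le1/h}\lambda^{-\nu}\psi(\lambda h)\le C\psi(h).\qquad∎$$

**Proof of Theorem 2(b).** By Lemma 4(b), $\omega/\psi$ is unbounded on $(0,1]$. Let $h_n$ maximize $\omega/\psi$ on $[1/n,1]$. Then $h_n\to0$ and $\omega(h_n)/\psi(h_n)\to\infty$.

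Fix $\nu\in(\gamma,\beta)$. For $1\le\lambda\le1/h_n$, maximality and (1.2) give
$$\omega(\lambda h_n)\le\omega(h_n)\frac{\psi(\lambda h_n)}{\psi(h_n)}\le C\lambda^\nu\omega(h_n).$$
Thus $q_n=\omega_\nu(h_n)\asymp\omega(h_n)$.

The average of $1-\cos(k_0|\xi|)$ over $k_0\in(0,h]$ equals the average of $1-\cos(k'\cdot\xi)$ over the sphere $|k'|=h$. Their common value is
$$1-\frac{\sin(h|\xi|)}{h|\xi|}\ge c\min(1,h^2|\xi|^2).$$
We can therefore choose $k_n$, either purely temporal or purely spatial, such that $0<|k_n|\le h_n$ and
$$d(k_n)^2\ge c\,\omega(h_n)^2-Ch_n^2 .$$
Since $h_n=o(q_n)$, Proposition 8 applies. By (1.2), $\psi(|k_n|)\le C\psi(h_n)$, so $q_n/\psi(|k_n|)\to\infty$. Both assertions follow. ∎

**Proof of Theorem 1.** Part (a) follows from Proposition 7(b), the boundedness of $u$ in $L^p$, and Kolmogorov's criterion.

For (b), let $\gamma_*<\alpha<\beta$. By Lemma 4, condition (F) fails for $\psi(r)=r^\alpha$. Apply Theorem 2(b) along a sequence of exponents $\alpha\downarrow\gamma_*$. ∎

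**Proof of Corollary 3.** In each case, $\mu$ is comparable on $\{|\xi|\ge1\}$ to a measure $\mu_0$ whose density is positive almost everywhere, locally integrable, and homogeneous of degree $-1-2\gamma$. Frequencies $|\xi|<1$ contribute $O(r^2)$ to $\omega(r)^2$ and $O(|k|^2)$ to $d(k)^2$.

Scaling gives $\omega(r)\asymp r^\gamma$ on $(0,1]$. Lemma 4(b) and Theorem 2(a) give the upper bound.

The function $d(k)^2$ computed with $\mu_0$ is continuous, homogeneous of degree $2\gamma$, and positive for $k\ne0$. Hence, for $\mu$, we have $d(k)\ge c|k|^\gamma$ when $k$ is small. Also $\omega_\nu(h)\asymp h^\gamma$ for $\nu\in(\gamma,\beta)$. So Proposition 8 applies to every sequence of nonzero $k_n\to0$, with $h_n=|k_n|$. This gives the lower moment bound. Together with Theorem 1(a), it also gives the pointwise exponent along each fixed line. ∎
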